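\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,cmll,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\len}{\operatorname{ln}}
\newcommand{\jd}{\operatorname{jd}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\cut}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\totom}{\rightrightarrows_{m}}
\newcommand{\totoae}{\rightrightarrows_{ae}}
\newcommand{\taylor}{\mathcal{T}}

\title[Counting edges for parallel cut elimination]
{A counting argument for parallel cut elimination
and the Taylor expansion of proof nets}
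\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chouquet and Vaux Auclair proved that a multiplicative proof net has finitely
many antireducts under parallel cut elimination, once bounds are fixed on the
length of switching paths and on the number of jumps to a node, and that such
bounds persist along reduction. They deduced that only finitely many elements
of the Taylor expansion of an MELL net reduce to a given net in a given number
of parallel steps.

We give a short, self-contained proof of these results. Their analysis of the
paths created by reduction is replaced with one lemma on graphs, which rests
on the fact that a forest has fewer edges than vertices. Axiom cuts, cuts
between units and promotion boxes are all handled by contracting edges. The
bounds improve as well: one parallel step makes paths at most exponentially
longer, where the known estimate was factorial, and exponential growth does
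occur.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context: reduction in Taylor expansion}

Taylor expansion turns a proof net of multiplicative exponential linear logic
(MELL)~\cite{Gir87} into an infinite linear combination of resource
nets~\cite{ER05}, in which each box is replaced with finitely many copies of
its content. A cut inside a box is copied too, so one step of the original net
corresponds to a parallel step in each summand. The resulting sum makes sense
over arbitrary coefficients only if each net receives finitely many
contributions.

For the $\lambda$-calculus, finiteness results of this kind were obtained by
Ehrhard and Regnier from uniformity~\cite{ER08}, by Ehrhard from
typing~\cite{Ehr10}, and by Vaux from a bound on the height of
terms~\cite{Vau17}. Chouquet and Vaux Auclair settled the case of untyped
acyclic proof nets~\cite{CVA21}, correcting and extending their unit-free
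treatment~\cite{CVA18}; see also~\cite{Cho19}. They measure a net $p$ by the
maximal length $\len(p)$ of its switching paths and the maximal number
$\jd(p)$ of jumps with a common target. Their main result is that, for a
parallel step $p\toto q$, the three quantities
\[
  \size(p)/\size(q),\qquad \len(q),\qquad \jd(q)
\]
are bounded by functions of $\len(p)$ and $\jd(p)$. Both measures are bounded
on the Taylor expansion of a fixed net, and finiteness follows.

\subsection{Motivation: the paths created by reduction}

The hard part is the bound on $\len(q)$. Eliminating a multiplicative cut
creates several cuts, its residuals, and a path of $q$ that crosses two of
them has no counterpart in $p$. Section~4 of~\cite{CVA21} calls this a
\emph{slipknot}. It classifies paths, shows by a simultaneous induction on
five statements that slipknots are well bracketed, and then bounds lengths by
a second induction on an auxiliary measure. This takes seventeen lemmas and a
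structure theorem. Axiom cuts and cuts between units each require a further
analysis of chains of cuts.

Parallel cut elimination has since been used to prove
confluence~\cite{GMTV24}, and sequentialization has been simplified by means
of a lemma on graphs with coloured half-edges~\cite{DLTV26}. We know of no
later proof of the bounds above.

\subsection{Our approach: from paths to trees}

We send a path of $q$ to a \emph{tree} in a switching graph of $p$. Switch
each eliminated cut towards the first of its residuals that the path visits.
After a few contractions, undoing the reduction then amounts to moving some
ends of edges backwards along the path. The numbers of edges and vertices do
not change, and $p$ has no cycle, so the result is a tree. The same count,
applied to the initial segments of the path and of its reverse, shows that
this tree has degree at most $3$. Its diameter is at most $\len(p)$, so its
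size is bounded. We never need to know how slipknots are nested.

The remaining arguments are contractions. Eliminating axiom cuts and cuts
between units contracts subtrees of bounded degree and diameter, which bounds
the loss of size and the new jump degree at once. A switching graph of an
element of a Taylor expansion collapses onto one of the original net.

The two measures and the form of the statements come from~\cite{CVA21}. So do
the easy Lemma~\ref{lem:mult}, and the observations that a path crosses at
most two residuals of a cut and meets at most two copies of a box, of which we
prove variants. Contracting edges in proof nets goes back to
Danos~\cite{Dan90}, and comparing the numbers of edges and vertices of a
switching graph is a folklore technique. No result from these works is assumed
below.

\subsection{Outline}

Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:size} bounds
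sizes and jump degrees. Section~\ref{sec:ln} contains the counting argument
and the bound on path lengths. We combine them into the main theorem in
Section~\ref{sec:general}, and apply it to Taylor expansion in
Section~\ref{sec:taylor}.

\section{Definitions}\label{sec:def}

\subsection{Graphs}

Graphs are finite and undirected, and may have loops and parallel edges. Each
edge has two \emph{ends}, each attached to a vertex. A \emph{path} is a walk
that repeats no edge, and its \emph{length} is its number of edges. A
\emph{cycle} is a closed path of positive length. A \emph{forest} is a graph
without cycles; in a forest, a path repeats no vertex. For a set $E$ of edges
of $G$, the \emph{contraction} $G/E$ is obtained by identifying the two
endpoints of each edge of $E$ and deleting $E$. We use three textbook facts.

\begin{itemize}
\item[(F1)] A forest on $k\ge1$ vertices has at most $k-1$ edges. If it has
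exactly $k-1$, it is a tree.
\item[(F2)] If $G$ is a forest with paths of length at most $n$, so is $G/E$.
If $G/E$ is a forest and $E$ contains no cycle, then $G$ is a forest.
\item[(F3)] A tree with degrees at most $d+1$ and paths of length at most $n$
has at most $\sum_{0\le i<n}d^i$ edges.
\end{itemize}
For (F2), note that a path of $G$ becomes a path of $G/E$ when the edges of
$E$ are dropped, and that simple paths and simple cycles of $G/E$ lift to $G$
by inserting edges of $E$. For (F3), root the tree at a leaf: at most $d^i$
edges lie at distance $i$ from the root.

\subsection{Nets}

A \emph{bare net} is a finite family of disjoint rooted trees. The children of
a node are ordered, and called its \emph{premises}. Each node is either a
\emph{variable}, without premises, or a \emph{positive} node, labelled
$\otimes$ or $\oc$, or a \emph{negative} node, labelled $\parr$ or $\wn$.
Variables are matched in dual pairs $\{x,\bar x\}$, the \emph{axioms}. Some
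roots are matched in unordered pairs $\cut ts$, the \emph{cuts}. The other
roots are the \emph{conclusions}, indexed by a set that reduction will
preserve. We call every negative node without premises a \emph{weakening}
(this includes $\bot$), and every positive one a \emph{coweakening} (this
includes $1$).

A \emph{net} $p$ is a bare net with a \emph{jump} from each weakening $\mu$ to
some node $\jmath(\mu)$. We write $\size(p)$ for the number of nodes, and
$\jd(p)$ for the largest number of jumps with the same target. Nets are
counted up to isomorphism.

These are the resource nets of~\cite{CVA21}, where a node is identified with
the term above it. MLL nets are those without $\oc$ or $\wn$.

\subsection{Cut elimination}

There are three kinds of steps.
\begin{itemize}
\item \emph{Axiom.} In $\cut xt$, let $x$ be a variable such that $\bar x$ is
not in the tree of root $t$. Delete the cut and the nodes $x$ and $\bar x$,
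and put $t$ in the place of $\bar x$. Jumps to $x$ or $\bar x$ are redirected
to $t$.
\item \emph{Evanescent.} In $\cut\lambda\mu$, let $\lambda$ be a coweakening
and $\mu$ a weakening with $\jmath(\mu)\notin\{\lambda,\mu\}$. Delete the cut,
its two nodes and the jump from $\mu$. Jumps to $\lambda$ or $\mu$ are
redirected to $\jmath(\mu)$.
\item \emph{Multiplicative.} In $\cut ts$, let $t$ be positive and $s$
negative, with premises $t_1,\dots,t_r$ and $s_1,\dots,s_r$ listed in any
order, where $r\ge1$. Delete the cut and its two nodes, and create the
\emph{residual} cuts $\cut{t_i}{s_i}$. Each jump to $t$ is redirected to some
$t_i$, and each jump to $s$ to some $s_i$.
\end{itemize}
The choices left open in the last step make it cover both the $\otimes/\parr$
rule and every summand of the $\oc/\wn$ rule.

For a \emph{parallel step} $p\toto q$, select some reducible cuts of $p$,
together with the variable $x$ of each selected axiom cut, no two of these
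variables being dual. Eliminate the selected axiom and evanescent cuts one
after the other, and then the selected multiplicative cuts. We write these two
phases as $p\totoae p'\totom q$. This includes the parallel reduction
of~\cite{CVA21}, in which the selected cuts can be eliminated in any order.

\subsection{Paths}

A \emph{switching} $I$ of $p$ selects one premise of each negative node that
has premises~\cite{DR89}. The vertices of the \emph{switching graph} $p^I$ are
the nodes of $p$. It has one edge for each axiom, each cut and each jump, one
edge from each positive node to each of its premises, and one edge from each
negative node to its selected premise. The net $p$ is \emph{acyclic} if every
$p^I$ is a forest. We write $\len(p)$ for the maximal length of a path in a
switching graph of $p$.

\section{Bounding the size of antireducts: two kinds of steps}\label{sec:size}

\subsection{Axiom and evanescent cuts}

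Set
\[
  \beta(n,m)=1+\sum_{0\le i<n}(m+1)^i .
\]

\begin{lem}\label{lem:ae}
Let $p$ be acyclic, $n=\len(p)$ and $m=\jd(p)$. If $p\totoae q$, then $q$ is
acyclic and
\[
  \len(q)\le n,\qquad
  \size(p)\le\beta(n,m)\size(q),\qquad
  \jd(q)\le m\,\beta(n,m).
\]
\end{lem}

\begin{proof}
Axiom and evanescent steps do not change the set of switchings, and each of
them contracts two edges in every switching graph. An axiom step contracts the
cut $\cut xt$ and the axiom $\{x,\bar x\}$, merging $\bar x,x,t$ into $t$. An
evanescent step contracts the cut $\cut\lambda\mu$ and the jump from $\mu$,
merging $\lambda,\mu,\jmath(\mu)$ into $\jmath(\mu)$. In both cases the
redirection of jumps is the one induced by the contraction. Hence $q^I=p^I/E$
for all $I$, where $E$ is a fixed set of cut, axiom and jump edges of $p$. By
(F2), $q$ is acyclic and $\len(q)\le n$.

The nodes of $q$ correspond to the connected components of the graph formed by
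the nodes of $p$ and the edges of $E$. These components are trees with paths
of length at most $n$. Their degrees are at most $m+2$: a node is incident to
at most one cut, at most one axiom or outgoing jump, and at most $m$ incoming
jumps. By (F3), each component has at most $\beta(n,m)$ nodes, so it receives
at most $m\,\beta(n,m)$ jumps. This gives the last two bounds.
\end{proof}

\subsection{Multiplicative cuts}

\begin{lem}\label{lem:mult}
If $p\totom q$, then $\size(p)\le2\size(q)$ and $\jd(q)\le2\jd(p)$.
\end{lem}

\begin{proof}
Each deleted node has a premise, which survives, and distinct nodes have
distinct premises. A jump to a node $v$ in $q$ was, in $p$, a jump to $v$ or
to the node of which $v$ was a premise.
\end{proof}

\section{Variations of $\len(p)$ under multiplicative reduction}\label{sec:ln}

\subsection{Gatherings}

Consider a graph $G$ whose vertices are partitioned into \emph{blocks}, and in
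which some ends of edges are declared \emph{mobile}. A \emph{gathering} of $G$
is obtained by choosing one vertex in each block, its \emph{leader}, and
reattaching every mobile end to the leader of the block in which it lies. It
has the same vertices and edges as $G$; see Figure~\ref{fig:gather}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.4pt},>=stealth,scale=1.1]
\foreach \s/\k in {0/L,6/R}{
  \begin{scope}[xshift=\s cm]
    \node[v] (a\k) at (0,0) {};
    \node[v,label={[inner sep=1pt]45:$u_1$}] (u\k) at (1.2,0) {};
    \node[v] (c\k) at (1.2,1.1) {};
    \node[v] (d\k) at (2.6,1.1) {};
    \node[v,label={[inner sep=1pt]135:$u_2$}] (w\k) at (2.6,0) {};
    \node[v] (b\k) at (3.8,0) {};
    \draw[->,thick] (a\k)--(u\k);
    \draw[thick] (u\k)--(c\k)--(d\k)--(w\k);
    \draw[dashed,rounded corners] (0.85,-0.25) rectangle (2.95,0.5);
  \end{scope}}
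\draw[->,thick] (bL)--(wL);
\draw[->,thick] (bR) to[out=-130,in=-60] (uR);
\end{tikzpicture}
\caption{A path with a block $\{u_1,u_2\}$, and its gathering with leader
$u_1$. Arrowheads mark the mobile ends.}
\label{fig:gather}
\end{figure}

\begin{lem}\label{lem:gather}
If every gathering of $G$ is a forest with paths of length at most $n$, then
$G$ is a forest with paths of length at most $2^n-1$.
\end{lem}

\begin{proof}
Suppose that $G$ has a cycle. A shortest one has as many edges as vertices. In
each block that it meets, choose the leader on the cycle. After gathering, the
edges of the cycle still have all their ends on the vertices of the cycle,
which contradicts (F1). So $G$ is a forest.

Now let $v_0\,e_1\,v_1\cdots e_k\,v_k$ be a path of $G$. Call the end of $e_i$
at $v_{i-1}$ \emph{outgoing} and its end at $v_i$ \emph{incoming}. In each
block that the path meets, choose as leader the first vertex met, and let $G'$
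be the resulting gathering. The ends of the $e_i$ can only move backwards along
the path. So in $G'$ the edges $e_1,\dots,e_i$ have all their ends in
$\{v_0,\dots,v_i\}$. If the incoming end of $e_i$ had moved, these $i$ edges
would lie on the $i$ vertices $v_0,\dots,v_{i-1}$, contradicting (F1).
Therefore:
\begin{center}
\emph{a mobile incoming end lies at the first vertex of its block on the path.}
\end{center}
This holds for every path of $G$. For the reverse path, it says that a mobile
outgoing end lies at the last vertex of its block on the path. Hence, in
passing from $G$ to $G'$, at most one end of the edges $e_1,\dots,e_k$ moves
in each block.

In $G'$, these $k$ edges thus form a forest on $v_0,\dots,v_k$ with degrees at
most $3$. It is a tree by (F1), and (F3) gives $k\le2^n-1$.
\end{proof}

\subsection{Bounding the length of paths}

\begin{lem}\label{lem:ln}
If $p$ is acyclic and $p\totom q$, then $q$ is acyclic and
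$\len(q)\le2^{\len(p)+1}-1$.
\end{lem}

\begin{proof}
Let $n=\len(p)$. Fix a switching $J$ of $q$, let $R$ be the set of residual
cut edges, and let $G=q^J/R$. For an eliminated cut $\cut ts$ with residuals
$\cut{t_i}{s_i}$, $1\le i\le r$, write $u_i$ for the vertex of $G$ that merges
$t_i$ and $s_i$. Make $\{u_1,\dots,u_r\}$ a block. Do this for every
eliminated cut, and let the other vertices be singleton blocks.

Let $I$ be any switching of $p$ that extends $J$. Call an edge of $p^I$
\emph{internal} if it is an eliminated cut $\cut ts$, or joins such a $t$ or
$s$ to one of its premises as a premise edge. The other edges of $p^I$ are
exactly the edges of $G$. An end attached to $u_i$ in $G$ is attached in $p^I$
to $s_i$, to $t_i$, or, in the case of a redirected jump, to $t$ or $s$.
Declare it mobile unless it is attached to $s_i$. This does not depend on $I$.
All other ends are attached to the same node in $G$ and in $p^I$, and are not
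mobile.

Given a choice of leaders, take the extension $I$ that selects $s_k$ at $s$
whenever $u_k$ is the leader of the corresponding block. Contracting the
internal edges of $p^I$ merges
\[
  t,\ s,\ t_1,\dots,t_r,\ s_k
\]
into one vertex, and leaves each $s_i$ with $i\ne k$ alone. Name the merged
vertex $u_k$, and rename each remaining $s_i$ as $u_i$. The mobile ends of the
block are now attached to $u_k$, and the other ends are attached as in $G$. So
this contraction is the gathering defined by the chosen leaders.

By (F2), every gathering of $G$ is therefore a forest with paths of length at
most $n$. By Lemma~\ref{lem:gather}, $G$ is a forest with paths of length at
most $2^n-1$. The edges of $R$ are pairwise disjoint and are not loops, so
$q^J$ is a forest by (F2). A path of $q^J$ has no two consecutive edges in
$R$, and its other edges form a path of $G$. Its length is thus at most
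$2(2^n-1)+1$.
\end{proof}

The next example is not used later. It shows that no subexponential bound
holds.

\begin{exa}
Let $p_0$ be a single axiom. To build $p_{d+1}$, take two copies of $p_d$,
with conclusions $a,b$ and $a',b'$, three new axioms on $x,y,z$, and the cuts
\[
  \cut{{\otimes}(x,y)}{{\parr}(a,b)},\qquad
  \cut{{\otimes}(\bar y,z)}{{\parr}(a',b')}.
\]
The conclusions are $\bar x$ and $\bar z$. In a switching graph, the new nodes
form a tree to which each copy is attached by one edge, and a path uses at
most $7$ edges outside the copies. By induction, $p_d$ is acyclic, a path
starting at a conclusion has length at most $7d+1$, and $\len(p_d)\le14d+1$.
Now eliminate all the cuts of $p_d$ in one parallel step. The two conclusions
of the reduct are joined by a path of length $L_d$, where $L_0=1$ and
$L_{d+1}=2L_d+7$. So $L_d=2^{d+3}-7$.
\end{exa}

\section{Bounding the size of antireducts: arbitrary steps and their iteration}
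\label{sec:general}

\begin{thm}\label{thm:main}
Let $p$ be an acyclic net, $n=\len(p)$ and $m=\jd(p)$. If $p\toto q$, then $q$
is acyclic and
\[
  \size(p)\le2\beta(n,m)\size(q),\qquad
  \len(q)\le2^{n+1}-1,\qquad
  \jd(q)\le2m\,\beta(n,m).
\]
\end{thm}

\begin{proof}
Write $p\totoae p'\totom q$. Apply Lemma~\ref{lem:ae} to the first phase, and
Lemmas~\ref{lem:mult} and~\ref{lem:ln} to the second.
\end{proof}

\begin{rem}
The bounds proved in~\cite[Section~6]{CVA21} are\footnote{The size bound is
stated there with the last two arguments of a function $\psi$ interchanged. We
quote the bound derived in its proof.}
\begin{gather*}
  \size(p)\le2(n+1)\bigl(1+2(2m)^{n+1}\bigr)\size(q),\\
  \len(q)\le\varphi(n),\qquad
  \jd(q)\le2\bigl(2(n+1)m\bigr)^{n+1},
\end{gather*}
where $\varphi(0)=0$ and $\varphi(n)=n+(n+1)(\varphi(n-1)+2)$.
Theorem~\ref{thm:main} implies all three. Indeed $\beta(n,0)=n+1$, and
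$\beta(n,m)\le(m+1)^n\le(2m)^n$ for $m\ge1$. Moreover
$2^{n+1}-1\le\varphi(n)$ for $n\ge1$, while for $n=0$ there is no cut and
$q=p$.
\end{rem}

\begin{cor}\label{cor:finite}
For every net $q$ and all $k,n,m\in\mathbb N$, there are finitely many acyclic
nets $p$ such that $p\toto^kq$, $\len(p)\le n$ and $\jd(p)\le m$.
\end{cor}

\begin{proof}
The function $\beta$ is monotone. By Theorem~\ref{thm:main} and induction on
$k$, there is thus a constant $C$, depending only on $k,n,m$, such that
$\size(p)\le C\size(q)$ for all these $p$. There are finitely many nets of
bounded size with the same index set of conclusions as $q$.
\end{proof}

\section{Taylor expansion}\label{sec:taylor}

\subsection{MELL nets}

\emph{Pre-nets} are defined inductively. The \emph{top level} of a pre-net $P$
is a net without $\oc$-nodes, in which we allow one more kind of leaves,
called \emph{ports}. The ports are partitioned into \emph{boxes}. A box $b$
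has a \emph{principal} port $a^b_0$ and \emph{auxiliary} ports
$a^b_1,\dots,a^b_r$, for some $r\ge0$. It comes with a pre-net $P_b$, its
\emph{content}, which has conclusions $T^b_0,\dots,T^b_r$, where $T^b_0$ is
not an auxiliary port. Every auxiliary port must be a conclusion or a premise
of a $\wn$-node, and must not be the target of a jump. An \emph{MELL net} is a
pre-net with no auxiliary port among its conclusions.

We write $\size(P)$ for the number of nodes at all levels, and $\depth(P)$ for
the maximal nesting of boxes. The switching graphs of $P$ are those of its top
level, with an additional \emph{box edge} from $a^b_0$ to each auxiliary port
of $b$. We call $P$ \emph{acyclic} if these graphs are forests and every
content $P_b$ is acyclic.

\subsection{Expansions}

An expansion of $P$ is a net, each conclusion of which is assigned to a
conclusion of $P$. A conclusion of $P$ that is not an auxiliary port gets
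exactly one.

\begin{defi}
The \emph{expansions} of $P$ are built as follows, by induction on depth. For
each box $b$, choose any finite number of expansions of $P_b$, the
\emph{copies} of $b$. Take the disjoint union of all the copies and of the top
level of $P$, with their cuts and jumps. Then:
\begin{itemize}
\item turn each $a^b_0$ into a $\oc$-node $\oc_b$, whose premises are the
conclusions of the copies of $b$ assigned to $T^b_0$;
\item replace each auxiliary port $a^b_i$ with the conclusions of the copies
of $b$ assigned to $T^b_i$; these become premises of the $\wn$-node below
$a^b_i$, or conclusions assigned to $a^b_i$ if it was a conclusion;
\item if a $\wn$-node loses all its premises in this way, let it jump to
$\oc_b$, where $b$ is the box of one of its former premises.
\end{itemize}
The other conclusions of $P$ are assigned to themselves. We write $\taylor(P)$
for the set of expansions of $P$.
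\end{defi}

For an MELL net, this is the support of its Taylor expansion, with jumps
placed as in~\cite[Section~7]{CVA21}. The nodes of an expansion that lie in no
copy are called \emph{outer}. They correspond to the top-level nodes of $P$
other than auxiliary ports.

\subsection{Paths and jumps in expansions}

\begin{thm}\label{thm:taylor}
Let $P$ be an acyclic pre-net and $p\in\taylor(P)$. Then $p$ is acyclic,
$\jd(p)\le\size(P)$, and a path in a switching graph of $p$ visits at most
$2^{\depth(P)}\size(P)$ nodes. In particular
$\len(p)\le2^{\depth(P)}\size(P)$.
\end{thm}

\begin{proof}
We use induction on $\depth(P)$. Let $N$ be the number of top-level nodes of
$P$. A jump either joins two outer nodes or stays within one copy. So an outer
node receives at most $N$ jumps, and a node in a copy of $b$ at most
$\size(P_b)$. Hence $\jd(p)\le\size(P)$.

Fix a switching $I$ of $p$. Let $H$ be obtained from $p^I$ by collapsing each
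copy to one vertex and deleting the edges inside the copies. Let $E$ be the
set of edges of $H$ that join each $\oc_b$ to its premises, one in each copy
of $b$. Define a switching $K$ of $P$ as follows. At a negative node where $I$
selects an outer node, select the same node. Where $I$ selects a node that
replaces an auxiliary port, select that port. At a $\wn$-node that has lost
its premises and jumps to $\oc_b$, select a port of $b$. Then $H/E$ is exactly
$P^K$ with its box edges contracted: both graphs have the outer nodes as
vertices, and in the last two cases both join the negative node to $\oc_b$.
Since $E$ is a disjoint union of stars, the two parts of (F2) show that $H$ is
a forest.

A cycle of $p^I$ cannot lie within a copy, by induction. Any other cycle would
give a cycle of $H$. So $p^I$ is a forest.

A path $\chi$ of $p^I$ gives a path of $H$, which repeats no vertex. So $\chi$
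meets each copy in at most one subpath. The copies of $b$ are neighbours of
$\oc_b$ in $H$, and a path in a forest contains at most two neighbours of a
given vertex. So $\chi$ meets at most two copies of each box. By induction,
the number of nodes it visits is at most
\[
  N+2\sum_b2^{\depth(P_b)}\size(P_b)\le2^{\depth(P)}\size(P).\qedhere
\]
\end{proof}

\subsection{Antireducts in Taylor expansion}

Theorem~\ref{thm:taylor} and Corollary~\ref{cor:finite} immediately give:

\begin{cor}\label{cor:taylor}
For every acyclic MELL net $P$, every net $q$ and every $k\in\mathbb N$, the
set $\{p\in\taylor(P)\mid p\toto^kq\}$ is finite.
\end{cor}

\begin{rem}
Jumps never block a reduction in an acyclic net, since
$\jmath(\mu)\in\{\lambda,\mu\}$ in a cut $\cut\lambda\mu$ would form a cycle.
A reduction of the underlying bare net can therefore be performed with jumps,
and our bounds involve the final reduct $q$ only through its size. So
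Corollaries~\ref{cor:finite} and~\ref{cor:taylor} also hold for bare nets,
provided that $p$, respectively $P$, can be equipped with jumps satisfying the
hypotheses.
\end{rem}

\section{Conclusion}

By Corollary~\ref{cor:taylor}, one can apply a fixed number of parallel steps
to each summand of the Taylor expansion of an acyclic MELL net, and the
coefficient of each resulting net is a finite sum. We have recovered this
result of Chouquet and Vaux Auclair, and the bounds on which it rests, without
describing the shape of paths in a reduct. Preservation of acyclicity came
from the same arguments. Only two properties of the multiplicative rule were
used to bound paths: the premises of the positive node are connected to the
cut in every switching, and any one premise of the negative node can be
connected to it by a choice of switching.

\end{document}
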